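\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of diameter free estimates]{A short proof of the diameter free estimates \\ for quadratic Vinogradov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a real polynomial $\psi$ of degree $d\geq 2$ and a finite set $A\subseteq\mathbb{R}$, let $E_{s,2}(A)$ be the $s$-fold additive energy of $\{(a,\psi(a)) \mid a\in A\}$. Mudgal proved that
\[ E_{s,2}(A)\ll_{d,s}|A|^{2s-3+\eta_s}, \]
with $\eta_3=1/2$ and $\eta_s=(1/4-1/7246)\cdot 2^{-s+4}$ for $s\geq4$. We give a short, self-contained proof, which for $s\geq 4$ replaces $|A|^{\eta_s}$ by a power of $\log|A|$.

The argument follows the two-step scheme of Cushman, Demeter and Wu. Earlier proofs rest either on the Szemer\'edi--Trotter theorem, or on the Hilbert transform and interpolation of operators. Here these tools are replaced by a variance computation with one explicit rational function.
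\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $\psi\in\mathbb{R}[x]$ of degree $d\geq2$. For a finite set $A$ of real numbers and a natural number $s$, we write $E_{s,2}(A)$ for the number of $(\vec{x},\vec{y})\in A^s\times A^s$ with
\begin{equation}\label{sys}
\sum_{i=1}^{s}(x_i-y_i)=\sum_{i=1}^{s}(\psi(x_i)-\psi(y_i))=0 .
\end{equation}
Our purpose is to give a simple proof of the following result of Mudgal \cite[Theorem 1.1]{Mu}.

\begin{theorem}\label{mudgal}
For every $s\geq3$ and every finite, non-empty $A\subseteq\mathbb{R}$, one has
\[ E_{s,2}(A)\ll_{d,s}|A|^{2s-3+\eta_s}, \]
with $\eta_3=1/2$ and with $\eta_s=(1/4-1/7246)\cdot2^{-s+4}$ if $s\geq4$.
\end{theorem}

The argument gives a stronger conclusion at no extra cost.

\begin{theorem}\label{strong}
There is an absolute constant $C$ such that every finite, non-empty $A\subseteq\mathbb{R}$ satisfies $E_{3,2}(A)\ll_d|A|^{7/2}$ and
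\[ E_{s,2}(A)\ll_d|A|^{2s-3}(\log 2|A|)^{C}\qquad(s\geq4). \]
\end{theorem}

When $\psi(x)=x^2$, the equations \eqref{sys} form the quadratic Vinogradov system. In that case $A=\{1,\dots,N\}$ has $E_{s,2}(A)\gg_s N^{2s-3}$ by the Cauchy--Schwarz inequality, so the exponent $2s-3$ cannot be lowered.

We recall the earlier work. For the parabola, Bourgain and Demeter \cite[Proposition 2.15]{BD} obtained $E_{3,2}(A)\ll_\epsilon|A|^{7/2+\epsilon}$. Mudgal reached the exponent $2s-3+2^{-s+2}$ with a weighted Szemer\'edi--Trotter theorem, and went below it using third energies, sumset estimates and an inverse theorem of Shkredov. Recently, Cushman, Demeter and Wu \cite{CDW} proved that $E_{3,2}(A)\ll_\epsilon|A|^{3+\epsilon}$ for all strictly convex $\psi$. This implies Theorem \ref{mudgal}, and theirs is the work closest to ours. They cut $A$ into blocks of consecutive elements and derive a recurrence in two steps. First, Karamata's inequality shows that triples with equal sums interlace, and a count of nearby triples then reduces matters to solutions in which each $x_i$ is close to $y_i$ in the ordering of $A$. Second, chords from different blocks lie in disjoint sectors of the plane, and this is exploited through the $L^p$ boundedness of the Hilbert transform and Riesz--Thorin interpolation.

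The same paper sketches the bound $E_{3,2}(A)\ll|A|^{10/3}$ from interlacing and the Szemer\'edi--Trotter theorem. Inserting it into the weighted incidence recurrence \cite[Theorem 4.1]{Mu} would give one more route to Theorem \ref{mudgal}. The sequel \cite{CDW2} adapts the two-step scheme to decoupling for the parabola, using an overlap bound for triple sums and an estimate for planar sectors which its authors describe as elementary. We have not compared that estimate with Lemma \ref{second} below.

The blocks, the sectors and the shape of our recurrence all come from \cite{CDW}. Our contribution is to carry out both steps directly. For the first, we observe that the blocks containing an $s$-tuple with prescribed sums are determined by the second differences of their indices. This works for all $s$, and repeated entries need no separate treatment. For the second, we write the squared exponential sum of a block as the real part of a trigonometric polynomial $F$ with frequencies in a one-sided sector. Such a sector is closed under addition, so holomorphic functions of these polynomials are uncorrelated for different blocks. Since $\Re F\geq0$, the function $z^3/(1+z)^2$ can be used to pick out the large values of $F$, and it only remains to compute a variance. Holomorphic truncation is a classical device in the theory of Hardy spaces, associated with Jones, Bourgain, Kislyakov and Xu; see \cite{Bo} and \cite[\S3.1]{KZ}. Finally, we iterate at $s=4$, where the required moment of $F$ is bounded by comparing coefficients. No result from the cited papers is used.

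In \S2 we state our estimates for convex functions, and \S3 sets up notation. The substance of the proof is in \S4, and Theorems \ref{mudgal} and \ref{strong} follow in \S5. In \S6, which is not needed for these theorems, we recover the exponent $3+\epsilon$ of \cite{CDW} from the same two lemmas.

\section{Further results}

Except in \S5, we let $I$ be an interval and let $\psi:I\to\mathbb{R}$ be any differentiable function with $\psi'$ strictly increasing. The set $A\subseteq I$ is finite and non-empty, and $E_{s,2}(A)$ is defined by \eqref{sys} as before. Implicit constants do not depend on $I$, $\psi$ or $A$. Theorem \ref{strong} will be deduced from the following statement.

\begin{theorem}\label{convex}
For some absolute constant $C>0$, we have
\[ E_{3,2}(A)\ll|A|^{7/2}\quad\text{and}\quad E_{4,2}(A)\ll|A|^5(\log2|A|)^C . \]
\end{theorem}

With one additional observation, the proof also yields the estimate of Cushman, Demeter and Wu \cite[Theorem 1.1]{CDW} in this setting.

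\begin{theorem}\label{cdw}
For each $\epsilon>0$, we have $E_{3,2}(A)\ll_\epsilon|A|^{3+\epsilon}$.
\end{theorem}

\section{Preliminaries}

We write $X\ll Y$ if $|X|\leq cY$ for a constant $c$ depending only on the parameters shown as subscripts. Let $M_s(N)$ be the largest value of $E_{s,2}(B)$ over sets $B\subseteq I$ with $|B|\leq N$.

Put $\gamma(x)=(x,\psi(x))$. For $t\in I$, consider the linear form
\[ L_t(\vec{n})=n_2-\psi'(t)n_1\qquad(\vec{n}\in\mathbb{R}^2). \]
The function $L_t(\gamma(x))$ has derivative $\psi'(x)-\psi'(t)$, and so
\begin{equation}\label{uni}
L_t(\gamma(x))>L_t(\gamma(y))\quad\text{whenever}\quad x<y\leq t\ \text{ or }\ t\leq y<x .
\end{equation}
This is the only consequence of convexity that we use.

The group $\Gamma\subseteq\mathbb{R}^2$ generated by $\gamma(A)$ is finitely generated and torsion-free, so there is an injective homomorphism $\iota:\Gamma\to\mathbb{Z}^r$ for some $r\geq1$. For $\vec{n}\in\Gamma$, let $e_{\vec{n}}(\vec{\alpha})=\exp(2\pi i\,\iota(\vec{n})\cdot\vec{\alpha})$. These functions are orthonormal on $[0,1]^r$ and satisfy $e_{\vec{m}}e_{\vec{n}}=e_{\vec{m}+\vec{n}}$. Integrals without limits are taken over $[0,1]^r$. For $B\subseteq A$, we define
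\[ f_B=\sum_{a\in B}e_{\gamma(a)}\quad\text{and}\quad F_B=|B|+2\sum_{\substack{a,b\in B\\ a<b}}e_{\gamma(b)-\gamma(a)} . \]
Then
\begin{equation}\label{orth}
E_{s,2}(B)=\int|f_B|^{2s},\qquad \Re F_B=|f_B|^2,\qquad |F_B|\leq|B|^2 .
\end{equation}
The Fourier coefficients of $F_B$ are non-negative and at most those of $2|f_B|^2$. The same therefore holds for the squares of these functions, and Parseval's identity gives
\begin{equation}\label{major}
\int|F_B|^2\leq4E_{2,2}(B)\quad\text{and}\quad\int|F_B|^4\leq16E_{4,2}(B).
\end{equation}

\section{Proof of Theorem \ref{convex}}

Partition $A$ into non-empty \emph{blocks} $A_1,\dots,A_K$, each lying entirely to the left of the next. We abbreviate $f_j=f_{A_j}$ and $F_j=F_{A_j}$, and we set
\[ S=\sum_{j=1}^K|f_j|^2=\sum_{j=1}^K\Re F_j . \]
We first bound the energy by a moment of $S$, and then bound that moment one block at a time.

\begin{lemma}\label{first}
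For every $s\geq2$, we have
\[ E_{s,2}(A)\leq s!\,(2K)^{s-2}\int S^s . \]
\end{lemma}

\begin{proof}
For $\vec{j}\in\{1,\dots,K\}^s$, let $r_{\vec{j}}(\vec{n})$ count the $\vec{x}\in A_{j_1}\times\dots\times A_{j_s}$ with $\gamma(x_1)+\dots+\gamma(x_s)=\vec{n}$. Fix $\vec{n}$. We claim that a non-decreasing tuple $\vec{j}$ with $r_{\vec{j}}(\vec{n})\neq0$ is determined by its $s-2$ second differences $j_{i-1}-2j_i+j_{i+1}$.

Suppose that two such tuples $\vec{j}\neq\vec{k}$ have the same second differences. Then $(j_i-k_i)_{i\leq s}$ is an arithmetic progression with at most one zero term, and by symmetry we may take it to be non-decreasing. Hence there is an index $l\in\{1,\dots,s\}$ with $j_i<k_i$ for $i<l$ and $j_i>k_i$ for $i>l$. Choose non-decreasing tuples $\vec{x}$ and $\vec{y}$ counted by $r_{\vec{j}}(\vec{n})$ and $r_{\vec{k}}(\vec{n})$ respectively, and put $t=y_l$. Then
\[ x_i<y_i\leq t\quad(i<l)\qquad\text{and}\qquad t\leq y_i<x_i\quad(i>l). \]
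By \eqref{uni}, we have $L_t(\gamma(x_i))\geq L_t(\gamma(y_i))$ for all $i$, strictly so when $i\neq l$. Summing over $i$ gives $L_t(\vec{n})>L_t(\vec{n})$, and this contradiction proves the claim.

Each second difference of a non-decreasing tuple $\vec{j}$ is an integer in $(-K,K)$. Allowing for rearrangements, at most $s!\,(2K)^{s-2}$ tuples $\vec{j}$ have $r_{\vec{j}}(\vec{n})\neq0$. By the Cauchy--Schwarz inequality,
\[ E_{s,2}(A)=\sum_{\vec{n}}\Big(\sum_{\vec{j}}r_{\vec{j}}(\vec{n})\Big)^2\leq s!\,(2K)^{s-2}\sum_{\vec{j}}\sum_{\vec{n}}r_{\vec{j}}(\vec{n})^2 . \]
The last double sum equals $\sum_{\vec{j}}\int|f_{j_1}\cdots f_{j_s}|^2=\int S^s$.
\end{proof}

\begin{lemma}\label{second}
For $s\in\{3,4\}$, we have
\[ \int S^s\ll K^{s-2}\sum_{j=1}^K\Big(\int|F_j|^s+K|A_j|^s\Big). \]
\end{lemma}

\begin{proof}
Let $\phi(z)=z^3/(1+z)^2$. When $\Re z\geq0$, the number $|1+z|$ is at least each of $1$, $|z|$ and $|1/2+z|$, and so
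\begin{equation}\label{phi}
|\phi(z)|\leq\min\{|z|,|z|^3\}\quad\text{and}\quad|z-\phi(z)|=\frac{|z||1+2z|}{|1+z|^2}\leq2 .
\end{equation}
For $\lambda>0$, put $Z_\lambda=\sum_{j}\phi(F_j/\lambda)$. If $\lambda\leq S/(3K)$, the second bound in \eqref{phi} gives $\Re Z_\lambda\geq S/\lambda-2K\geq K$. Integrating over these $\lambda$, we obtain the pointwise inequality
\begin{equation}\label{point}
S^s\leq s\,3^sK^{s-2}\int_0^\infty|Z_\lambda|^2\lambda^{s-1}\,d\lambda .
\end{equation}

Next we show that the summands of $Z_\lambda$ are uncorrelated. Let $i<j$ and $t=\max A_i$. By \eqref{uni}, the form $L_t$ is negative at every non-zero frequency of $F_i$ and positive at every non-zero frequency of $F_j$. Thus, for any polynomial $P$, the function $P(F_i)-P(|A_i|)$ involves only those $e_{\vec{n}}$ with $L_t(\vec{n})<0$, while $P(F_j)-P(|A_j|)$ involves only those with $L_t(\vec{n})>0$. By orthonormality,
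\[ \int P(F_i)\overline{P(F_j)}=P(|A_i|)\overline{P(|A_j|)} . \]
Any compact subset of $\{\Re z\geq0\}$ lies in the disc $|z-R|<R+1$ once $R$ is large, so the Taylor polynomials of $\phi$ about $R$ converge to $\phi$ uniformly on it. The identity therefore remains true with $\phi(z/\lambda)$ in place of $P(z)$. Expanding $|Z_\lambda|^2$ and using $\sum_{i\neq j}c_ic_j\leq K\sum_jc_j^2$ with $c_j=\phi(|A_j|/\lambda)$, we get
\begin{equation}\label{var}
\int|Z_\lambda|^2\leq\sum_{j=1}^K\Big(\int|\phi(F_j/\lambda)|^2+K\phi(|A_j|/\lambda)^2\Big).
\end{equation}

Finally, as $2<s<6$, the first bound in \eqref{phi} shows that for $\Re z\geq0$,
\[ \int_0^\infty|\phi(z/\lambda)|^2\lambda^{s-1}\,d\lambda\leq|z|^s\int_0^\infty\min\{u^{s-3},u^{s-7}\}\,du\ll|z|^s . \]
We now integrate \eqref{point} over $[0,1]^r$, insert \eqref{var}, and apply this last estimate with $z=F_j(\vec{\alpha})$ and with $z=|A_j|$. All integrands are non-negative, so the order of integration is immaterial, and the lemma follows.
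\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
If $K,H$ are natural numbers with $|A|\leq KH$, we can cut $A$ into at most $K$ blocks of size at most $H$. The two lemmas then give
\begin{equation}\label{rec}
E_{s,2}(A)\ll K^{2s-3}\max_j\int|F_j|^s+K^{2s-2}H^s\qquad(s=3,4).
\end{equation}
Suppose that $|A|\leq N$, and take $K=H=n$, where $n=\lceil N^{1/2}\rceil$.

Lemma \ref{first}, applied with $s=2$ to the set $A_j$ cut into singletons, shows that $E_{2,2}(A_j)\leq2n^2$. Hence \eqref{orth} and \eqref{major} give $\int|F_j|^3\leq n^2\int|F_j|^2\leq8n^4$. The case $s=3$ of \eqref{rec} now reads
\[ M_3(N)\ll n^7\ll N^{7/2}. \]

When $s=4$, inequalities \eqref{major} and \eqref{rec} give
\[ M_4(N)\ll n^5M_4(n)+n^{10}. \]
So $m(N)=1+N^{-5}M_4(N)$ satisfies $m(N)\leq2^Cm(\lceil N^{1/2}\rceil)$ for an absolute constant $C>0$. Let $k\geq0$ be the least integer with $N\leq2^{2^k}$. After $k$ applications of this inequality the argument of $m$ is at most $2$, whence $m(N)\ll2^{Ck}\ll(\log2N)^C$.
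\end{proof}

\section{Proofs of Theorems \ref{mudgal} and \ref{strong}}

Now let $\psi$ be a real polynomial of degree $d\geq2$, and let $A\subseteq\mathbb{R}$ be finite and non-empty. As in \cite[\S11]{Mu}, we cut the line at the zeros of $\psi''$. This partitions $\mathbb{R}$ into at most $d-1$ intervals $I$, on each of which $\psi'$ is strictly monotone. Replacing $\psi$ by $-\psi$ does not alter \eqref{sys}, so Theorem \ref{convex} applies to each non-empty set $A\cap I$. The identities in \eqref{orth} do not require convexity, and $f_A=\sum_If_{A\cap I}$. The triangle inequality in $L^{2s}$ therefore yields
\[ E_{s,2}(A)^{1/(2s)}\leq\sum_IE_{s,2}(A\cap I)^{1/(2s)} . \]
It follows that $E_{3,2}(A)\ll_d|A|^{7/2}$ and $E_{4,2}(A)\ll_d|A|^5(\log2|A|)^C$. Since $|f_A|\leq|A|$, for every $s\geq4$ we have
\[ E_{s,2}(A)\leq|A|^{2s-8}E_{4,2}(A)\ll_d|A|^{2s-3}(\log2|A|)^C . \]
This proves Theorem \ref{strong}. As $\eta_s>0$, we have $(\log2|A|)^C\ll_s|A|^{\eta_s}$, and Theorem \ref{mudgal} follows. \qed

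\section{Proof of Theorem \ref{cdw}}

We return to the setting of \S2. All that is missing is a third moment analogue of \eqref{major}. If $B\subseteq A$ is split into a lower half $B'$ and an upper half $B''$, with sizes differing by at most one, then $F_B=F_{B'}+F_{B''}+2\overline{f_{B'}}f_{B''}$. Hence
\[ |F_B|\leq|F_{B'}|+|F_{B''}|+|f_{B'}|^2+|f_{B''}|^2 . \]
Continue halving until only singletons $D$ remain, for which $F_D=|f_D|^2=1$. This bounds $|F_B|$ by a sum of $O(\log2|B|)$ functions of the form $\sum_D|f_D|^2$, where in each one $D$ runs over disjoint subsets of $B$. The integral of the cube of such a function counts a subset of the solutions counted by $E_{3,2}(B)$. By the triangle inequality in $L^3$,
\[ \int|F_B|^3\ll(\log2|B|)^3E_{3,2}(B). \]

Suppose that $M_3(N)\ll_\eta N^{3+\eta}$ for all $N$, where $0<\eta\leq1/2$. Applying \eqref{rec} with $s=3$, $K=\lceil N^{\eta/2}\rceil$ and $H=\lceil N^{1-\eta/2}\rceil$, we find that
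\[ M_3(N)\ll_\eta N^{3+\eta-\eta^2/2}(\log2N)^3+N^{3+\eta/2}\ll_\eta N^{3+\eta-\eta^2/3}. \]
Theorem \ref{convex} allows us to start from $\eta=1/2$, and the iterates of $\eta\mapsto\eta-\eta^2/3$ then decrease to $0$. This proves Theorem \ref{cdw}. \qed

\end{document}
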